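\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\begin{document}

\title{A blowing up solution of the modified Novikov--Veselov equation
and two quadratic identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this note we give a short elementary proof of Taimanov's theorem
\cite[Theorem 2]{T} on a solution of the modified Novikov--Veselov equation
with a one-point singularity (Theorem \ref{th} below).

With $s=t-C$, where $C$ is a real constant, Taimanov's solution is
\begin{equation}
\label{explicit}
U=-\frac{3\big((x^2+y^2+3)(x^2-y^2)+6xs\big)}{Q},
\end{equation}
$$
Q=(x^2+y^2)^3+3(x^4+y^4)+18x^2y^2+9(x^2+y^2)+9s^2-6s(x^3-3xy^2-3x).
$$
The theorem says that this function

\begin{itemize}
\item
{\sl is real-analytic and solves the equation away from the point
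$x=y=s=0$, where its limit depends on the direction of approach;}

\item
{\sl decays quadratically in the space variables;}

\item
{\sl has squared $L_2$-norm $3\pi$ for $t\neq C$ and $2\pi$ for $t=C$.}
\end{itemize}

In \cite{T} the equation is deduced from the Moutard transformation of Dirac
operators due to Yu, Liu, and Wang \cite{YLW}. The norm is found by
identifying this transformation with the inversion of surfaces \cite{T1} and
quoting the Willmore energies of inverted Enneper surfaces \cite{LN}.
The other accounts known to us \cite{TDAN,T24} follow the same route.

We use none of these results. The numerator and the denominator of $U$ satisfy
two quadratic identities, each checked in one line (Proposition \ref{prop}).
The equation follows from them by the quotient rule, and the norm by Green's
formula.

The idea of writing a solution as a quotient, with second logarithmic
derivatives of the denominator as auxiliary fields, is Hirota's \cite{H}.
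It is used in \cite{SA} for the Davey--Stewartson equations and in \cite{RL}
for the modified Nizhnik--Novikov--Veselov equation. Analogues of our formula
for the field $V$ appear in \cite{TT,T21}.

Formula (\ref{explicit}) is formula (1) of \cite{T}. The complex form of the
solution, to which Theorem 2 in the arXiv text of \cite{T} refers, contains two
misprints. We correct them in Section \ref{solution} and show in
Section \ref{remarks} that the corrections are necessary.

\section{Preliminary facts}

\subsection{The modified Novikov--Veselov equation}

Let $z=x+iy=re^{i\varphi}$. The modified Novikov--Veselov (mNV) equation
\cite{B} is the following system for a real function $U$ and a complex
function $V$:
\begin{equation}
\label{mnv}
U_t=2\,\mathrm{Re}\Big(U_{zzz}+3U_zV+\frac32UV_z\Big),
\qquad V_{\bar z}=(U^2)_z .
\end{equation}

\subsection{The Enneper surface}
\label{enneper}

Put
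$$
p=z-\frac{\bar z^3}{3}+s,\qquad h=\frac{z^2+\bar z^2}{2}=x^2-y^2,\qquad
\lambda=1+|z|^2,
$$
and define two real polynomials
$$
F=h^2+|p|^2,\qquad N=(1-|z|^2)h-zp-\bar z\bar p .
$$
Expanding them, we see that $9N$ and $9F$ are the numerator and the denominator
of (\ref{explicit}). The map $z\mapsto(p,h)\in\C\times\R$ is an Enneper surface
translated by $s$. The squared length of its position vector is $F$ and the
normal component of this vector is $N/\lambda$ (cf. \cite{T1}). This explains
the notation but is not used below.

If $F=0$, then $x^2=y^2$ and
$0=\mathrm{Im}\,p=y(1+x^2-y^2/3)=y(1+2y^2/3)$. Hence $z=0$ and $s=p=0$.
Therefore
\begin{equation}
\label{zero}
F>0 \quad\mbox{everywhere except at the point } z=0,\ t=C .
\end{equation}

\section{Two quadratic identities}

Introduce the polynomials
$$
f=h-zp,\qquad g=\bar p+zh .
$$
Since $h_z=z$, $p_z=1$, and $(\bar p)_z=-z^2$, we have
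\begin{equation}
\label{fg}
N=f-\bar zg,\qquad F_z=g+zf,\qquad |f|^2+|g|^2=\lambda F
\end{equation}
(in the last sum the cross terms cancel), and
$$
f_z=-p,\qquad g_z=h,\qquad f_{\bar z}=\lambda\bar z,\qquad g_{\bar z}=\lambda .
$$
From these formulas we read off all the derivatives that we need:
\begin{equation}
\label{table}
\begin{array}{llll}
N_z=-\bar g,\quad & N_{zz}=-\lambda,\quad & N_{zzz}=-\bar z,\quad &
N_t=-z-\bar z,\\[3pt]
F_{z\bar z}=\lambda^2, & F_{zz}=2f, & F_{zzz}=-2p, & F_t=p+\bar p .
\end{array}
\end{equation}

\begin{proposition}
\label{prop}
The polynomials $N$ and $F$ satisfy the identities
\begin{gather}
\label{first}
N^2=FF_{z\bar z}-F_zF_{\bar z},\\
\label{second}
N_{zz}F-N_zF_z+\frac12NF_{zz}=0 .
\end{gather}
\end{proposition}

{\sc Proof.}
By (\ref{fg}), (\ref{table}), and $N=\bar N=\bar f-z\bar g$,
$$
N^2+|F_z|^2=|f-\bar zg|^2+|g+zf|^2=\lambda(|f|^2+|g|^2)=\lambda^2F
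=FF_{z\bar z},
$$
$$
\frac12NF_{zz}-N_zF_z=(\bar f-z\bar g)f+\bar g(g+zf)=|f|^2+|g|^2=\lambda F
=-N_{zz}F .
$$
This proves the proposition.

\section{The blowing up solution of the mNV equation}
\label{solution}

On the set where $F>0$ we put
\begin{equation}
\label{uv}
U=\frac NF,\qquad V=(\log F)_{zz},\qquad q=\frac{F_z}{F}.
\end{equation}
The identity (\ref{first}) says that
\begin{equation}
\label{laplace}
U^2=(\log F)_{z\bar z},
\end{equation}
and this gives the constraint $V_{\bar z}=(U^2)_z$.

Since $q_z=V$, the quotient rule yields
\begin{align*}
FU_z&=N_z-qN,\\
FU_{zzz}&=N_{zzz}-3qN_{zz}+3(q^2-V)N_z+(3qV-q^3-V_z)N,\\
V_z&=\frac{F_{zzz}-3qF_{zz}}{F}+2q^3 .
\end{align*}
Consequently
\begin{align*}
F\Big(U_{zzz}+3U_zV+\frac32UV_z\Big)
&=N_{zzz}-3qN_{zz}+3q^2N_z+\Big(\frac12V_z-q^3\Big)N\\
&=N_{zzz}+\frac12UF_{zzz}
-\frac{3q}{F}\Big(N_{zz}F-N_zF_z+\frac12NF_{zz}\Big)\\
&=-\bar z-pU,
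\end{align*}
where the last step uses (\ref{second}) and (\ref{table}). On the other hand,
$$
FU_t=N_t-UF_t=2\,\mathrm{Re}\,(-\bar z-pU).
$$
Thus $U$ and $V$ solve (\ref{mnv}).

Let us check that these are the functions of \cite{T}. They are written there
in terms of $\gamma=ih$ and $\delta=-ip$ as
\begin{equation}
\label{original}
\widetilde U=-i\,\frac{|z|^2\bar\gamma+\gamma+\delta z-\bar\delta\bar z}
{|\gamma|^2+|\delta|^2},\qquad
\widetilde V=a^2+\frac{2\widetilde U+2i\bar za}{1+|z|^2},
\end{equation}
$$
a=\frac{z(\bar\gamma-\gamma)-\delta z^2-\bar\delta}{|\gamma|^2+|\delta|^2}.
$$
(Here the two misprints are corrected. In \cite{T}, $\delta$ is printed with
$C-t$ for $t-C$, contrary to formula (1) of that paper, and $\widetilde V$ with
$-2iza$ for $2i\bar za$, contrary to its Proposition 1.)
Substitution gives $\widetilde U=N/F$ and $a=-iq$. By (\ref{fg}),
$N+\bar zF_z=\lambda f$, and so
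$$
\widetilde V=-q^2+\frac{2f}{F}=-q^2+\frac{F_{zz}}{F}=V .
$$

\begin{theorem}[Taimanov \cite{T}]
\label{th}
For every real $C$, the functions $U$ and $V$ given by (\ref{uv}), or
equivalently by (\ref{original}), have the following properties:

\begin{enumerate}
\item
they solve the mNV equation (\ref{mnv}) outside the point $z=0$, $t=C$;

\item
for every $t$, both are $O(r^{-2})$ as $r\to\infty$;

\item
both are real-analytic outside the point $z=0$, $t=C$;

\item
neither extends continuously to this point, and for every $\varphi$
$$
\lim_{r\to0}U(re^{i\varphi},C)=-\cos2\varphi ;
$$

\item
$$
\int_{\R^2}U^2\,dx\,dy=
\begin{cases}3\pi&\mbox{if $t\neq C$},\\ 2\pi&\mbox{if $t=C$}.\end{cases}
$$
\end{enumerate}
\end{theorem}

We have just proved statement 1, and statement 3 follows from (\ref{zero}).

For fixed $t$, the polynomial $N$ has degree $4$ in $x$ and $y$, while
\begin{equation}
\label{top}
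F=\frac{r^6}{9}+\mbox{terms of lower degree}.
\end{equation}
Hence $U=N/F$ and $V=F_{zz}/F-(F_z/F)^2$ are $O(r^{-2})$, which is statement 2.

For $t=C$ we have $p=z-\bar z^3/3$ and $h=r^2\cos2\varphi$, so that
\begin{equation}
\label{bottom}
F=r^2+\mbox{terms of degree at least $4$},\qquad
N=-r^2\cos2\varphi+O(r^4).
\end{equation}
Hence $U=-\cos2\varphi+O(r^2)$ and $V=-z^{-2}+O(1)$ as $r\to0$, which gives
statement 4.

It remains to compute the integral.

\section{The first integral of the blowing up solution}

By (\ref{laplace}), $U^2=\frac14\Delta\log F$. For $0<\varepsilon<R$, Green's
formula gives
$$
\int_{\varepsilon<r<R}U^2\,dx\,dy=I(R)-I(\varepsilon),\qquad
I(r)=\frac14\int_0^{2\pi}\frac{rF_r}{F}\,d\varphi .
$$
As $r\to\infty$, the ratio $rF_r/F$ tends to $6$ by (\ref{top}). As $r\to0$, it
tends to $0$ if $t\neq C$, by (\ref{zero}), and to $2$ if $t=C$, by
(\ref{bottom}). All these limits are uniform in $\varphi$. The integral over
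the plane is therefore $\frac{\pi}{2}(6-0)=3\pi$ for $t\neq C$ and
$\frac{\pi}{2}(6-2)=2\pi$ for $t=C$. The proof of Theorem \ref{th} is complete.

\section{Final remarks}
\label{remarks}

1) Statement 1 needs both corrections made in (\ref{original}).

a) Writing $-2iza$ for $2i\bar za$ adds the term $E=-4xq/\lambda$ to $V$. This
term vanishes for $x=0$, $y\neq0$, but not identically. So it is not
holomorphic, and the constraint in (\ref{mnv}) fails.

b) Writing $C-t$ for $t-C$ replaces $U$ by $U^*(z,t)=U(z,2C-t)$. For $t\neq C$
the only smooth decaying solution of the constraint is then $V(z,2C-t)$, by
Liouville's theorem. The right-hand side of the evolution equation becomes
$-U^*_t$, and $U^*_t$ does not vanish identically.

Statements 2--5 hold for the uncorrected formulas as well. They are unaffected
by the reflection of time, and $E$ is real-analytic where $F>0$, is $O(r^{-2})$
at infinity, and is bounded near $z=0$ for $t=C$.

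2) The computation in Section 5 also locates the missing mass $\pi$. For fixed
$R>0$ the quantity $I(R)$ is continuous in $t$. The integral of $U^2$ over the
disc $r<R$ equals $I(R)$ for $t\neq C$ and $I(R)-\pi$ for $t=C$. Since $R$ is
arbitrary, a mass equal to $\pi$ concentrates at the origin as $t\to C$.
Similar drops of mass for the Davey--Stewartson II equation are discussed in
\cite{T21,T24,Hu}.

3) Geometrically, (\ref{first}) is the Pythagorean theorem for the normal and
tangential parts of the position vector, and (\ref{laplace}) is the classical
formula for the Laplacian of the logarithm of the distance on a minimal
surface, known from proofs of the monotonicity formula. The integral in
statement 5 is $\pi$ times the difference between the multiplicity $3$ of the
Enneper end and the number of sheets passing through the origin.

\end{document}
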